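# Sonine formulas for multivariate Bessel functions: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all complex pairs $(\mu,\nu)$ for which the multivariate Bessel function of index $\mu+\nu$ is a positive, or a complex, mixture of Bessel functions of index $\mu$. The result holds for every Jack parameter, so it covers all symmetric cones and the Dunkl theory of type $B_n$. The mixing measures are constructed explicitly. We also continue the beta distributions of a symmetric cone analytically to all parameters. This proves two conjectures of Rösler and Voit. We disprove a third, which concerns the non-symmetric Dunkl kernel.

## 1. Introduction

### 1.1. Setting

Fix $n\ge1$ and $\theta>0$. Put $\mu_0=(n-1)\theta$ and
$$\Pi=\{0,\theta,\dots,\mu_0\}-\mathbb N_0,\qquad W=\{0,\theta,\dots,\mu_0\}\cup(\mu_0,\infty),\qquad W_{\mathbb C}=W\cup\{\nu:\Re\nu>\mu_0\}.$$
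The set $W$ is the Wallach set.

Let $P_\lambda$ be the monic Jack polynomials of index $\alpha=1/\theta$. They have nonnegative coefficients, and those of length $\ell(\lambda)\le n$ form a basis of the space $\Lambda_n$ of symmetric polynomials in $n$ variables [M, VI.10]. Put $\mathbf 1=(1,\dots,1)$, $\Phi_\lambda=P_\lambda/P_\lambda(\mathbf 1)$ and $\Delta(x)=x_1\cdots x_n$. Then $\Delta^k\Phi_\lambda=\Phi_{\lambda+(k^n)}$. Let $C_\lambda$ be the positive multiples of $P_\lambda$ with $\sum_{|\lambda|=k}C_\lambda(x)=(x_1+\dots+x_n)^k$. Write
$$(a)_\lambda=\prod_i\bigl(a-(i-1)\theta\bigr)_{\lambda_i}.$$
This is nonzero for all $\lambda$ with $\ell(\lambda)\le n$ exactly when $a\notin\Pi$. For such $a$ define the Bessel function
$$J_a(x,z)=\sum_{\ell(\lambda)\le n}\frac{(-1)^{|\lambda|}}{(a)_\lambda\,|\lambda|!}\,C_\lambda(x)\Phi_\lambda(z).$$
The series converges locally uniformly on $\mathbb C^n\times\mathbb C^n$, because $|(a)_\lambda|\ge\operatorname{dist}(a,\Pi)^{|\lambda|}$.

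Two special cases are standard (see [RV1, RV2]).

* On an irreducible symmetric cone of rank $n$ and Peirce constant $d=2\theta$, the Bessel function is $\mathcal J_\mu(r)=J_\mu(\mathbf 1,\operatorname{spec}r)$.
* The Dunkl–Bessel function of type $B_n$ with multiplicity $k=(k_1,k_2)=(\mu-\mu_0-\frac12,\theta)$ is $J^B_k(\xi,i\eta)=J_\mu(\xi^2,\eta^2/4)$.

Operations on vectors are coordinatewise. Throughout, $\sigma=\mu+\nu$ and $X=\{y\in\mathbb R^n:y_1\ge\dots\ge y_n\ge0\}$.

For $\mu,\sigma\notin\Pi$, a *Sonine measure at $x\in X$* is a compactly supported complex Borel measure $m$ on $X$ such that
$$J_{\mu+\nu}(x,z)=\int_XJ_\mu(y,z)\,dm(y)\qquad\text{for all }z\in X.\tag{1}$$
Comparing coefficients in $z$ shows that (1) is equivalent to
$$\int_XP_\lambda\,dm=\frac{(\mu)_\lambda}{(\sigma)_\lambda}P_\lambda(x)\qquad(\ell(\lambda)\le n).\tag{2}$$
Symmetric polynomials separate the points of $X$, so $m$ is unique by the Stone–Weierstrass theorem.

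### 1.2. Previous results

**Symmetric cones.** For $\Re\mu,\Re\nu>\mu_0$, the function $\mathcal J_{\mu+\nu}$ is an integral of $\mathcal J_\mu$ against a beta measure $\beta_{\mu,\nu}$. This goes back to Herz. Rösler and Voit [RV1] continued $\beta_{\mu,\nu}$ as a distribution to $\Re\nu>\mu_0-k$, under the assumption $\Re\mu>\mu_0+kn+1$.

Their main theorem assumes in addition that $d\in\{1,2\}$ and $\Re\mu>\mu_0+kn+\frac32$, with $k\ge1$. It states that $\beta_{\mu,\nu}$ is a complex measure iff $\nu\in W_{\mathbb C}$, and, for real $\mu$, a positive measure iff $\nu\in W$. For other $d$ they proved sufficiency, together with the weaker necessary condition
$$\nu\in\Pi\quad\text{or}\quad\Re\nu>\mu_0.\tag{3}$$
After their Theorem 5 they conjectured that $\nu\in W_{\mathbb C}$ is necessary for every $d$.

**General $\theta$.** For nonnegative multiplicities, [RV2] shows that (3) is necessary. It also obtains (1) at the single point $x=\mathbf 1$ when $\Re\nu>\mu_0$.

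Positive Sonine measures at all points $x$ are obtained in [RV3], for $\mu\ge\mu_0+\frac12$, in two cases:

* $\theta\in\{\frac12,1,2\}$ and $\nu>\mu_0$;
* $\theta>0$ and $\nu\in\theta\mathbb N_0$.

Kawamoto and Shibukawa [KS] give an explicit kernel for $\nu=\theta$ and $\mu>\mu_0$. Positivity for all $\theta>0$ and all $\nu>\mu_0$ is conjectured in [RV3, Remark 4.4].

### 1.3. New results

Consider the conditions

* **(P)** $\nu=0$, or $\mu\in(\mu_0,\infty)$ and $\nu\in W$;
* **(C)** $\nu=0$, or $\Re\mu>\mu_0$ and $\nu\in W_{\mathbb C}$.

**Theorem 1.** *Let $n\ge1$, $\theta>0$ and $\mu,\mu+\nu\in\mathbb C\setminus\Pi$.*

*(a) If (P) holds, there is a positive Sonine measure at every $x\in X$. If (P) fails, there is none at any $x$ with $x_n>0$.*

*(b) If (C) holds, there is a Sonine measure at every $x\in X$. If (C) fails, there is none at $x=\mathbf 1$.*

The only hypothesis is that both Bessel functions are defined. Part (a) proves the conjecture of [RV3].

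Now let $\Omega$ be the cone of a simple Euclidean Jordan algebra $V$ of rank $n$ and Peirce constant $d=2\theta$. Let $e$ be the identity, $\Delta$ the determinant and $P(\cdot)$ the quadratic representation. Put $\Omega_e=\Omega\cap(e-\Omega)$ and $\mathcal J_\mu^r(s)=\mathcal J_\mu(P(\sqrt r)s)$. For $\Re\mu,\Re\nu>\mu_0$ let
$$B_{\mu,\nu}=\frac{\Delta(s)^{\mu-\mu_0-1}\Delta(e-s)^{\nu-\mu_0-1}}{\Gamma_\Omega(\mu)\Gamma_\Omega(\nu)}\,1_{\Omega_e}(s)\,ds,\qquad\beta_{\mu,\nu}=\Gamma_\Omega(\mu+\nu)B_{\mu,\nu}.$$
Here $\Gamma_\Omega$ is a constant multiple of $\Gamma_n(a)=\prod_{j=0}^{n-1}\Gamma(a-j\theta)$. This function has no zeros, and its set of poles is $\Pi$.

**Theorem 2.** *Let $\Omega$ be any irreducible symmetric cone.*

*(a) $B_{\mu,\nu}$ extends to a weakly holomorphic family, indexed by all of $\mathbb C^2$, of distributions supported in $\overline{\Omega_e}$. Thus $\beta_{\mu,\nu}$ is defined whenever $\mu+\nu\notin\Pi$.*

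*(b) If $\mu,\mu+\nu\notin\Pi$, then $\beta_{\mu,\nu}$ is the unique compactly supported distribution on $V$ with $\mathcal J_{\mu+\nu}(r)=\beta_{\mu,\nu}(\mathcal J_\mu^r)$ for all $r\in\overline\Omega$.*

*(c) If $\mu,\mu+\nu\notin\Pi$, then $\beta_{\mu,\nu}$ is a complex measure iff (C) holds, and a positive measure iff (P) holds.*

This removes the restrictions on $d$, $\mu$ and $\nu$ from Theorems A and B of [RV1], and proves the conjecture made there.

Finally, let $V_k$ be Dunkl's intertwining operator and $V_{k',k}=V_{k'}V_k^{-1}$. In type $B_n$ with $k'=(k_1+\nu,k_2)$, Theorem 1 decides when $V_{k',k}$ is positive on Weyl-invariant functions. In [RV2, Remark 3.6] it is conjectured to be positive on all functions when $\nu\in\{0,\theta,\dots,\mu_0\}$. This fails for every $\nu\neq0$.

**Theorem 3.** *In type $B_n$ with $n\ge2$, let $k=(k_1,\theta)$ and $k'=(k_1',\theta)$, where $\theta>0$ and $k_1,k_1'\ge0$. If $V_{k',k}$ maps nonnegative polynomials to nonnegative polynomials, then $k'=k$.*

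**Remark.** The earlier papers allow bounded measures with noncompact support. In their parameter ranges this makes no difference. If $\Re\mu,\Re\sigma\ge\mu_0+\frac12$, then $f\mapsto V_{k',k}f(\sqrt x)$ is a compactly supported distribution [RV2, §2]. A bounded solution of (1), lifted Weyl-invariantly through $y=\xi^2$, equals the Weyl average of this distribution by [RV2, Corollary 2.4]. On a cone with $\Re\mu>2\mu_0+1$, a bounded representing measure equals $\beta_{\mu,\nu}$ by Theorem 2(b) and [RV1, Theorem 2].

### 1.4. Method

The main step is a recursion in the rank, $(n,\nu)\to(n-1,\nu-\theta)$, with a positive transition kernel (Proposition 7). Its form was suggested by the branching formula for Rains's elliptic interpolation kernel [R2]. At $x=\mathbf 1$ it reduces to a recursion for the Selberg density of the kind used by Anderson [A] and Forrester–Rains [FR]. The algebraic identity behind it (Lemma 5) is a Jack version of Rains's Pfaff–Saalschütz sum for skew Macdonald polynomials [R1]. We give a short direct proof of that identity.

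## 2. Operator identities

Let $\Lambda=\mathbb C[p_1,p_2,\dots]$ be the algebra of symmetric functions, where the $p_k$ are the power sums. We use the following standard facts [M, VI.10], [St].

* The Jack functions $P_\lambda$ form an orthogonal basis of $\Lambda$ for a nondegenerate symmetric bilinear form. For this form, the adjoint of multiplication by $p_k$ is $\frac k\theta\,\partial/\partial p_k$.
* Restriction $\Lambda\to\Lambda_N$ sends $P_\lambda$ to the Jack polynomial if $\ell(\lambda)\le N$, and to $0$ otherwise.
* (Pieri rule.) $p_1P_\kappa$ is a linear combination of those $P_\lambda$ for which $\lambda$ is $\kappa$ with one box added.
* In $N$ variables, $\square P_\lambda=c(\lambda)P_\lambda$, where $c(\lambda)=\sum_{(i,j)\in\lambda}(j-1-(i-1)\theta)$ and
$$\square=\tfrac12\sum_ix_i^2\partial_i^2+\theta\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\partial_i-\theta(N-1)\sum_ix_i\partial_i .$$

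Define $G_aP_\lambda=(a)_\lambda P_\lambda$ and $E=\sum_ix_i^2\partial_i$. These operators act on $\Lambda$ and on each $\Lambda_N$, compatibly with restriction. Put $T_{b,a}=G_bG_a^{-1}$ whenever $G_a$ is invertible. On $\Lambda_n$ this means $a\notin\Pi$. On $\Lambda$ it excludes only countably many $a$, and we call the remaining values *generic*. Condition (2) now reads
$$\int f\,dm=(T_{\mu,\sigma}f)(x)\qquad(f\in\Lambda_n).\tag{4}$$

For a formal variable $s$ put
$$(R_a(s)f)(x)=\prod_i(1-sx_i)^{-a}\,f\Bigl(\frac{x}{1-sx}\Bigr).$$

**Lemma 4.** *On $\Lambda$ and on $\Lambda_n$ we have $G_a\,e^{sp_1}=R_a(s)\,G_a$.*

*Proof.* In $N$ variables, $\sum_{i\ne j}x_i^2/(x_i-x_j)=(N-1)p_1$. Hence $\square p_1-p_1\square=E$. Writing $p_1P_\kappa=\sum_\lambda b_{\lambda\kappa}P_\lambda$, we obtain
$$(E+ap_1)P_\kappa=\sum_\lambda\bigl(a+c(\lambda)-c(\kappa)\bigr)b_{\lambda\kappa}P_\lambda .$$
For the $\lambda$ which occur, $(a)_\lambda=(a)_\kappa\,(a+c(\lambda)-c(\kappa))$. Therefore $G_ap_1=(E+ap_1)G_a$. This holds for all $N$, and so also on $\Lambda$.

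The operators $R_a(s)$ form a one-parameter group with generator $E+ap_1$. Exponentiating gives the claim. ∎

Fix $t\in\mathbb R$. For $c\in\mathbb C$ let $S_c$ be the algebra automorphism of $\Lambda$ given by $p_k\mapsto p_k+\frac c\theta t^k$. Then $S_c^{-1}=S_{-c}$. Moreover $S_\theta$ adds one variable: $(S_\theta f)(x')=f(x',t)$.

**Lemma 5.** *If $\mu$, $\sigma$ and $\sigma-\theta$ are generic, then on $\Lambda$*
$$S_\theta\,T_{\mu,\sigma}=T_{\mu,\sigma-\theta}\;S_\nu\,T_{\sigma-\theta,\sigma}\,S_{\theta-\nu}.$$

*Proof.* Let $M_c$ be multiplication by $\prod_i(1-sx_i)^{-c}=\exp\bigl(c\sum_ks^kp_k/k\bigr)$. Then $M_{a-b}=R_a(s)R_b(s)^{-1}$. For generic $a,b$, Lemma 4 gives
$$G_a^{-1}M_{a-b}G_b=e^{sp_1}\,T_{b,a}\,e^{-sp_1}.$$
Take adjoints of each coefficient of $s$. The adjoint operators lower the degree, so on any given $f\in\Lambda$ both sides become polynomials in $s$. We may therefore set $s=t$. The adjoint of $M_c$ is then $\exp\bigl(\frac c\theta\sum_kt^k\partial/\partial p_k\bigr)=S_c$. With $\partial=\theta^{-1}\partial/\partial p_1$ we get
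$$U_{b,a}:=G_b\,S_{a-b}\,G_a^{-1}=e^{-t\partial}\,T_{b,a}\,e^{t\partial}.$$
Since $T_{\sigma-\theta,\sigma}T_{\mu,\sigma-\theta}=T_{\mu,\sigma}$, it follows that $U_{\sigma-\theta,\sigma}U_{\mu,\sigma-\theta}=U_{\mu,\sigma}$. Written out, this is
$$G_{\sigma-\theta}\,S_\theta\,G_\sigma^{-1}G_\mu\,S_{\nu-\theta}\,G_{\sigma-\theta}^{-1}=G_\mu\,S_\nu\,G_\sigma^{-1}.$$
Multiply by $G_{\sigma-\theta}^{-1}$ on the left and by $G_{\sigma-\theta}S_{\theta-\nu}$ on the right. ∎

## 3. Construction of the Sonine measures

Let $c_0,\dots,c_n$ have positive real parts, and put $c=\sum_jc_j$. The Dirichlet measure $\mathrm{Dir}(c_0,\dots,c_n)$ on the simplex $\{w_j\ge0,\ \sum_jw_j=1\}$ has density $\Gamma(c)\prod_jw_j^{c_j-1}/\Gamma(c_j)$. It is a finite complex measure, and a probability measure if the $c_j$ are real. The integral of $\prod_j w_j^{l_j}$ is $\prod_j(c_j)_{l_j}/(c)_{l_0+\dots+l_n}$, a rational function of the parameters.

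Given real nodes $a_0,\dots,a_n$ and a point $w$ of the simplex, consider the monic polynomial
$$Q(u)=\sum_{j=0}^nw_j\prod_{l\ne j}(u-a_l).\tag{5}$$
Its roots $y_1\ge\dots\ge y_n$ are real, lie in the convex hull of the nodes, and depend continuously on $(w,a)$. The first two assertions follow from sign changes when the nodes are distinct and all $w_j>0$, and by continuity in general.

We use the integral formula of Okounkov and Olshanski [OO, §6], in the form stated in [KS, §1]. If there are $N$ nodes $a$, all Dirichlet parameters equal $\theta$, and $\ell(\lambda)\le N-1$, then the $N-1$ roots $y$ satisfy
$$\int P_\lambda(y)\,d\mathrm{Dir}(\theta,\dots,\theta)=\frac{((N-1)\theta)_\lambda}{(N\theta)_\lambda}P_\lambda(a).\tag{6}$$

Write $f[q_k]$ for the value of $f\in\Lambda$ under the specialization $p_k\mapsto q_k$ $(k\ge1)$.

**Lemma 6.** *For every partition $\lambda$, the roots of (5) satisfy*
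$$(c)_\lambda\int P_\lambda\Bigl[\sum_iy_i^k+\sum_j\Bigl(\frac{c_j}\theta-1\Bigr)a_j^k\Bigr]\,d\mathrm{Dir}(c_0,\dots,c_n)=(c-\theta)_\lambda\,P_\lambda\Bigl[\sum_j\frac{c_j}\theta a_j^k\Bigr].$$

*Proof.* Symmetric polynomials in $y$ are polynomials in the coefficients of $Q$, hence in $w$. So both sides are rational functions of $(c_0,\dots,c_n)$. It therefore suffices to treat the Zariski dense set of parameters $c_j=N_j\theta$ with integers $N_j>\ell(\lambda)$.

Apply (6) to the list of $N=\sum_jN_j$ nodes in which $a_j$ is repeated $N_j$ times. Let $w_j$ be the sum of the Dirichlet variables attached to the copies of $a_j$. Then $(w_0,\dots,w_n)$ has law $\mathrm{Dir}(c_0,\dots,c_n)$. The polynomial belonging to the long list is $Q(u)\prod_j(u-a_j)^{N_j-1}$. Thus (6) is exactly the asserted identity. ∎

Now assume $\Re\mu>\mu_0$, $\Re\nu>0$ and $t\ge0$. For $y'\in\mathbb R^{n-1}$ take
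$$\text{nodes }(0,\,y'_1,\dots,y'_{n-1},\,t),\qquad\text{parameters }(\mu-\mu_0,\,\theta,\dots,\theta,\,\nu).\tag{7}$$
The parameters sum to $\sigma$. For $f\in\Lambda_n$ let $(Df)(y')$ be the integral of $f(y)$ against this Dirichlet measure, where $y$ is the vector of roots of (5). Then $Df\in\Lambda_{n-1}$ has degree at most $\deg f$, and its coefficients are continuous in $(\mu,\nu)$.

**Proposition 7.** *For $\Re\mu>\mu_0$, $\Re\nu>0$, $f\in\Lambda_n$ and $x'\in\mathbb R^{n-1}$,*
$$(T_{\mu,\sigma}f)(x',t)=(T_{\mu,\sigma-\theta}Df)(x').$$
*Here $T_{\mu,\sigma}$ acts on $\Lambda_n$ and $T_{\mu,\sigma-\theta}$ acts on $\Lambda_{n-1}$, with $\Lambda_0=\mathbb C$.*

*Proof.* We have $\Re\sigma>(n-1)\theta$ and $\Re(\sigma-\theta)>(n-2)\theta$. So both sides are defined and continuous in $(\mu,\nu)$, and we may assume that $\mu,\sigma,\sigma-\theta$ are generic.

Apply Lemma 6 to the data (7). The node $0$ contributes nothing to the power sums, so for all $g\in\Lambda$
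$$\int(S_{\nu-\theta}g)(y)\,d\mathrm{Dir}=(S_\nu T_{\sigma-\theta,\sigma}g)(y').$$
Lift $f$ to $\Lambda$ and take $g=S_{\theta-\nu}f$. This shows that $Df$ is the restriction of $S_\nu T_{\sigma-\theta,\sigma}S_{\theta-\nu}f$ to $n-1$ variables. By Lemma 5,
$$(T_{\mu,\sigma-\theta}Df)(x')=(S_\theta T_{\mu,\sigma}f)(x')=(T_{\mu,\sigma}f)(x',t).\qquad∎$$

**Proof of the existence statements in Theorem 1.** If $\nu=0$, take $m=\delta_x$. Otherwise (C) gives $\Re\mu>\mu_0$ and $\Re\nu>0$, and we use induction on $n$. Write $x=(x',t)$.

If $n\ge2$, the pair $(\mu,\nu-\theta)$ satisfies (C) in rank $n-1$, and both $\mu$ and $\sigma-\theta$ have real part greater than $(n-2)\theta$. This pair satisfies (P) if $(\mu,\nu)$ does. Let $m'$ be its Sonine measure at $x'$. If $n=1$, let $m'$ be the unit mass on a point.

Define $m$ as the image of
$$m'\otimes\mathrm{Dir}(\mu-\mu_0,\theta,\dots,\theta,\nu)$$
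under the map that sends $(y',w)$ to the ordered roots of (5) with nodes $(0,y',t)$. This is a compactly supported complex measure on $X$, and it is positive under (P). By (4) in rank $n-1$ and Proposition 7,
$$\int f\,dm=\int Df\,dm'=(T_{\mu,\sigma-\theta}Df)(x')=(T_{\mu,\sigma}f)(x).$$
So $m$ is a Sonine measure at $x$. ∎

For $\mu,\nu>\mu_0$ the construction gives the following sampling rule. Start with the empty vector $y^{(0)}$. For $j=1,\dots,n$, let $y^{(j)}\in\mathbb R^j$ be the roots of (5) with nodes $(0,y^{(j-1)},x_j)$ and an independent weight vector of law
$$\mathrm{Dir}\bigl(\mu-(j-1)\theta,\ \theta,\dots,\theta,\ \nu-(n-j)\theta\bigr).$$
The law of $y^{(n)}$ is the Sonine measure at $x$.

## 4. Necessity

In this section $\mu,\sigma\notin\Pi$ and $\nu\ne0$. Note that $\sigma+k\notin\Pi$ for all $k\in\mathbb N_0$.

**Lemma 8.** *If $m$ is a Sonine measure at $\mathbf 1$, then for $k\in\mathbb N_0$ and $\ell(\lambda)\le n$,*
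$$\int\Delta(y)^k\,\Phi_\lambda(\mathbf 1-y)\,dm(y)=\gamma_k\frac{(\nu)_\lambda}{(\sigma+k)_\lambda},\qquad\gamma_k:=\frac{(\mu)_{(k^n)}}{(\sigma)_{(k^n)}}\ne0.\tag{8}$$

*Proof.* By (4), the left side is the value at $\mathbf 1$ of $T_{\mu,\sigma}$ applied to a fixed polynomial. So both sides are rational functions of $(\mu,\nu)$, regular for $\sigma\notin\Pi$. It suffices to compare them for $\mu,\nu>\mu_0$.

In that range, Kadell's integral [K] says that (2) holds at $x=\mathbf 1$ for the Selberg probability measure $s_{\mu,\nu}$ on $[0,1]^n$. This measure has density proportional to
$$\Delta(y)^{\mu-\mu_0-1}\Delta(\mathbf 1-y)^{\nu-\mu_0-1}\prod_{i<j}|y_i-y_j|^{2\theta}.$$
We have $\Delta^ks_{\mu,\nu}=\gamma_ks_{\mu+k,\nu}$, and $y\mapsto\mathbf 1-y$ carries $s_{\mu+k,\nu}$ to $s_{\nu,\mu+k}$. A second application of Kadell's integral gives (8). ∎

### 4.1. Positive measures

Let $m$ be a positive Sonine measure at a point $x$ with $x_n>0$. We prove (P).

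*Step 1: the parameters are real.* All $P_\lambda(x)$ are positive. By (2) with $\lambda=(1)$ and $\lambda=(2)$, the numbers $\mu/\sigma$ and $(\mu+1)/(\sigma+1)$ are real. Hence $\nu/\sigma$ and $\nu/(\sigma+1)$ are real and nonzero. The difference of their reciprocals is $1/\nu$. So $\nu$ is real, and therefore so are $\sigma$ and $\mu$.

*Step 2: reduction to $x=\mathbf 1$.* Lemma 4 gives $T_{\mu,\sigma}R_\sigma(-s)=R_\mu(-s)T_{\mu,\sigma}$ on $\Lambda_n$. Apply this to $P_\lambda$, evaluate at $x$, use (4), and multiply by $s^{|\lambda|}$. We find that the two sides of
$$\int\Delta(\mathbf 1+sy)^{-\sigma}P_\lambda\Bigl(\frac{sy}{1+sy}\Bigr)dm(y)=\frac{(\mu)_\lambda}{(\sigma)_\lambda}\,\Delta(\mathbf 1+sx)^{-\mu}P_\lambda\Bigl(\frac{sx}{1+sx}\Bigr)$$
have the same Taylor series at $s=0$. Since $m$ has compact support in $X$, both sides are real analytic on an interval $(-\varepsilon,\infty)$. So they agree for all $s>0$.

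Let $m_s$ be the image of $\Delta(\mathbf 1+sx)^\mu\Delta(\mathbf 1+sy)^{-\sigma}dm(y)$ under $y\mapsto sy/(1+sy)$. By the identity just proved, $m_s$ is a probability measure on $X\cap[0,1]^n$ and a Sonine measure at $sx/(1+sx)$. This point tends to $\mathbf 1$ as $s\to\infty$. Any weak limit point of $m_s$ is therefore a positive Sonine measure at $\mathbf 1$, supported in $[0,1]^n$. We replace $m$ by such a limit.

*Step 3: $\nu\in W$.* We test against elementary symmetric polynomials, as in the argument of Shanbhag and Casalis–Letac for Riesz distributions (see the appendix of [So]). We have $\gamma_k=\int\Delta^kdm>0$. Choose $k$ with $\sigma+k>\mu_0$. Then (8) with $\lambda=(1^j)$ gives
$$\nu(\nu-\theta)\cdots(\nu-(j-1)\theta)\ge0\qquad(1\le j\le n).$$
The case $j=1$ gives $\nu>0$. The case $j\ge2$ excludes $(j-2)\theta<\nu<(j-1)\theta$. Thus $\nu\in W$.

*Step 4: $\mu>\mu_0$.* The polynomial $\Phi_{(1^j)}$ is the average of the products of $j$ distinct coordinates. So $0\le\Phi_{(1^n)}\le\Phi_{(1^{n-1})}$ on $[0,1]^n$. Both polynomials have nonzero integral by (2). Taking the quotient of these integrals gives
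$$0<\frac{\mu-\mu_0}{\sigma-\mu_0}=1-\frac{\nu}{\sigma-\mu_0}\le1 .$$
Since $\nu>0$, it follows that $\sigma>\mu_0$, and then that $\mu>\mu_0$. This completes the proof of Theorem 1(a). ∎

### 4.2. Complex measures

**Lemma 9.** *Let $\rho$ be a compactly supported complex measure on $[0,\infty)$. Let $g$ be meromorphic on $\mathbb C$, and holomorphic and polynomially bounded on some right half-plane. If $\int u^l\,d\rho(u)=g(l)$ for all integers $l\ge1$, then $g$ has no pole in $\Re s\ge0$.*

*Proof.* Let $\rho$ be supported in $[0,R]$ with $R\ge1$. The function $F(s)=\int_{(0,R]}u^s\,d\rho(u)$ is holomorphic for $\Re s>0$, and $|F(s)|\le\|\rho\|R^{\Re s}$ there.

For large $A$, the function $R^{-s}s^{-A}(F(s)-g(s))$ is bounded and holomorphic on a right half-plane. It vanishes at all large integers. These zeros violate the Blaschke condition, so the function is identically zero. Thus $g=F$ on $\Re s>0$. In particular $g$ is bounded on bounded subsets of this half-plane, and so has no pole in its closure. ∎

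Let $m$ be a complex Sonine measure at $\mathbf 1$. We prove (C). Fix $k\in\mathbb N_0$ with $\Re\mu+k>0$. Put $m'=\gamma_k^{-1}\Delta^km$ and $\delta(y)=\Delta(\mathbf 1-y)$.

*Suppose $\nu\in\Pi$.* Then there is $L\ge1$ such that $(\nu)_{\lambda+(L^n)}=0$ for all $\lambda$. By (8), the measure $\delta^Lm'$ annihilates every $\Phi_\lambda(\mathbf 1-y)$. These polynomials span $\Lambda_n$, so $\delta^Lm'=0$. Thus $m'$ is concentrated on $\{\delta=0\}$, and $\int\delta\,dm'=0$. By (8) this says $(\nu)_{(1^n)}=0$, that is, $\nu\in\{0,\theta,\dots,\mu_0\}$.

*Suppose $\nu\notin\Pi$.* Let $\rho$ be the image of $m'$ under $\delta^2$. By (8) and Stirling's formula, Lemma 9 applies with
$$g(s)=\frac{\Gamma_n(\nu+2s)\,\Gamma_n(\sigma+k)}{\Gamma_n(\nu)\,\Gamma_n(\sigma+k+2s)} .$$
This function has a pole at $s=(\mu_0-\nu)/2$, because $\mu_0\in\Pi$ and $\mu_0+\mu+k\notin\Pi$. Hence $\Re\nu>\mu_0$.

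In both cases $\nu\in W_{\mathbb C}$. As $\nu\ne0$, we have $\Re\nu>0$. Now apply Lemma 9 to the image of $m$ under $\Delta$, with
$$g(s)=\frac{\Gamma_n(\mu+s)\,\Gamma_n(\sigma)}{\Gamma_n(\mu)\,\Gamma_n(\sigma+s)} .$$
This function has a pole at $s=\mu_0-\mu$, because $\mu_0+\nu\notin\Pi$. Hence $\Re\mu>\mu_0$. This completes the proof of Theorem 1. ∎

## 5. Symmetric cones: proof of Theorem 2

Let $G$ be the identity component of the automorphism group of $\Omega$, and let $K$ be the stabilizer of $e$. We regard $\Phi_\lambda$ and $C_\lambda$ as $K$-invariant polynomials on $V$, through the eigenvalues. We use the following facts from [FK].

* **(F1)** The polynomial algebra of $V$ is a direct sum of pairwise inequivalent irreducible $G$-modules $\mathcal P_\lambda$, $\ell(\lambda)\le n$. The module $\mathcal P_\lambda$ is generated by the power function $\Delta_\lambda$ and contains $\Phi_\lambda$ (§§XI.2–3).
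* **(F2)** $\int_K\Phi_\lambda(gks)\,dk=\Phi_\lambda(ge)\Phi_\lambda(s)$ for $g\in G$ and $s\in V$ (§XI.3).
* **(F3)** On $\Omega$ we have $\Delta(\partial)(\Delta^c\Delta_\lambda)=\prod_{j=1}^n(c+\lambda_j+(n-j)\theta)\cdot\Delta^{c-1}\Delta_\lambda$ (§VII.1).
* **(F4)** $\beta_{\mu,\nu}(\Phi_\lambda)=(\mu)_\lambda/(\sigma)_\lambda$ for $\Re\mu,\Re\nu>\mu_0$ (Theorem VII.1.7).

For a compactly supported distribution $u$ on $V$, put $\hat u(z)=u(e^{\langle\cdot,z\rangle})$. This entire function determines $u$. For $r\in\Omega$ we have
$$e^{\langle s,r\rangle}=e^{\operatorname{tr}P(\sqrt r)s}=\sum_\lambda \frac{C_\lambda(P(\sqrt r)s)}{|\lambda|!}.$$
This series and the series for $\mathcal J^r_\mu$ converge in $C^\infty(V)$. So if $u$ is $K$-invariant, (F2) gives
$$\hat u(r)=\sum_\lambda u(\Phi_\lambda)\frac{C_\lambda(r)}{|\lambda|!},\qquad u(\mathcal J_\mu^r)=\sum_\lambda\frac{(-1)^{|\lambda|}u(\Phi_\lambda)}{(\mu)_\lambda}\frac{C_\lambda(r)}{|\lambda|!}\quad(\mu\notin\Pi).\tag{9}$$

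**(a)** By (F4), for $\Re\mu,\Re\nu>\mu_0$,
$$B_{\mu,\nu}(\Phi_\lambda)=\frac{(\mu)_\lambda}{\Gamma_\Omega(\sigma)(\sigma)_\lambda}=\mathrm{const}\cdot\frac{(\mu)_\lambda}{\prod_{j=1}^n\Gamma(\sigma+\lambda_j-(j-1)\theta)},\tag{10}$$
where the constant depends only on $\Omega$.

Consider the differential operator $L_\sigma=\Delta^{1-c}\,\Delta(\partial)\,\Delta^c$ with $c=\sigma-\mu_0-1$. It commutes with $G$. By (F1) and (F3), it acts on $\mathcal P_\lambda$ as the scalar
$$\prod_{j=1}^n\bigl(\sigma-1+\lambda_j-(j-1)\theta\bigr).$$
In particular it maps polynomials to polynomials, so its coefficients are polynomials on $V$. By the Leibniz rule it depends polynomially on $\sigma$. From (9) and (10),
$$L_\sigma\widehat{B_{\mu,\nu}}=\widehat{B_{\mu,\nu-1}}\qquad(\Re\mu>\mu_0,\ \Re\nu>\mu_0+1).$$

The transform $u\mapsto\hat u$ exchanges differentiation with multiplication by coordinates, up to sign. Hence there is a differential operator $A_\sigma$ with polynomial coefficients, depending polynomially on $\sigma$, such that $A_\sigma B_{\mu,\nu}=B_{\mu,\nu-1}$ in this range.

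The reflection $s\mapsto e-s$ exchanges $B_{\mu,\nu}$ and $B_{\nu,\mu}$. Conjugating $A_\sigma$ by it gives an operator $A'_\sigma$ of the same kind which lowers $\mu$ by one. Put $H_\sigma=A'_{\sigma+1}A_{\sigma+2}$. Then for $\Re\mu,\Re\nu>\mu_0$ and all $k\ge1$,
$$B_{\mu,\nu}=H_\sigma H_{\sigma+2}\cdots H_{\sigma+2k-2}\,B_{\mu+k,\nu+k}.$$
The right side is weakly holomorphic for $\Re\mu,\Re\nu>\mu_0-k$, and it is supported in $\overline{\Omega_e}$. By the identity theorem, these extensions are compatible for different $k$. This proves (a). The identity theorem also shows that $K$-invariance and (10) hold on all of $\mathbb C^2$.

**(b)** We now have $\beta_{\mu,\nu}(\Phi_\lambda)=(\mu)_\lambda/(\sigma)_\lambda$ whenever $\sigma\notin\Pi$. So (9) gives the Sonine formula for $r\in\Omega$, and continuity extends it to $\overline\Omega$.

For uniqueness, suppose that a compactly supported distribution $u$ annihilates all $\mathcal J_\mu^r$. By the polar decomposition [FK, Theorem III.5.1], every $g\in G$ has the form $kP(\sqrt r)$ with $k\in K$ and $r\in\Omega$. So $u$ annihilates $\mathcal J_\mu\circ g$ for all $g\in G$.

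Replacing $g$ by $tg$ with $t>0$ separates the homogeneous parts. Thus, for each $l$, $u$ annihilates the $G$-module generated by $\sum_{|\lambda|=l}C_\lambda/(\mu)_\lambda$. By (F1), this module consists of all homogeneous polynomials of degree $l$. Hence $\hat u=0$, and $u=0$.

**(c)** If $\beta_{\mu,\nu}$ is a complex (respectively positive) measure, its image under the ordered eigenvalue map satisfies (2) at $x=\mathbf 1$. Theorem 1 then gives (C) (respectively (P)).

Conversely, assume (C) (respectively (P)), and let $m$ be the Sonine measure at $\mathbf 1$. Fix a Jordan frame $e_1,\dots,e_n$. The image of $dk\otimes m$ under $(k,y)\mapsto k\sum_iy_ie_i$ is a $K$-invariant, compactly supported complex (respectively positive) measure on $V$. It agrees with $\beta_{\mu,\nu}$ on every $\Phi_\lambda$, so it equals $\beta_{\mu,\nu}$ by (9). ∎

## 6. The Dunkl kernel: proof of Theorem 3

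The Dunkl operators of type $B_n$ are
$$\mathcal D_i=\partial_i+k_1\frac{1-\tau_{i}}{\xi_i}+\theta\sum_{j\ne i}\Bigl(\frac{1-\tau^-_{ij}}{\xi_i-\xi_j}+\frac{1-\tau^+_{ij}}{\xi_i+\xi_j}\Bigr),$$
where $\tau_i$ and $\tau^\pm_{ij}$ are the reflections in the hyperplanes $\xi_i=0$ and $\xi_i\pm\xi_j=0$. Let $\mathcal D_i'$ be the operators for $k'$.

The operator $\mathcal V=V_{k',k}$ preserves real homogeneous polynomials of each degree and commutes with the Weyl group. It satisfies $\mathcal V1=1$ and $\mathcal D_i'\mathcal V=\mathcal V\mathcal D_i$. The only polynomials annihilated by all $\mathcal D_i'$ are the constants. For these standard facts see [DX].

Put $\mu=k_1+\mu_0+\frac12$, $\sigma=k_1'+\mu_0+\frac12$, $c=\mu/\sigma>0$ and $q=\xi_2^2+\dots+\xi_n^2$. Direct computation gives
$$\mathcal D_i\xi_j=2\mu\,\delta_{ij},\qquad\mathcal D_1\xi_1^3=2(\mu+1)\xi_1^2+2\theta q .\tag{11}$$
The same formulas hold for $\mathcal D_i'$, with $\sigma$ in place of $\mu$.

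By the first formula, $\mathcal V$ is multiplication by $c$ on linear forms. Each $\mathcal D_i\xi_j^2$ is a linear form which does not depend on $k_1$. So $\mathcal D_i'(\mathcal V\xi_j^2-c\xi_j^2)=0$ for all $i$, and hence $\mathcal V\xi_j^2=c\xi_j^2$. By equivariance,
$$\mathcal V\xi_1^3=a\xi_1^3+b\xi_1q$$
for some real $a,b$.

Suppose $\mathcal V$ is positive. Then the Cauchy–Schwarz inequality holds for each functional $f\mapsto(\mathcal Vf)(\xi)$. Using it twice gives
$$(\mathcal V\xi_1^3)^4\le(\mathcal V\xi_1^2)^2(\mathcal V\xi_1^4)^2\le(\mathcal V\xi_1^2)^3\,\mathcal V\xi_1^6=c^3\xi_1^6\,\mathcal V\xi_1^6 .$$
Divide by $\xi_1^4$ and let $\xi_1\to0$, with the other coordinates fixed so that $q>0$. This gives $b=0$.

By (11), the relation $\mathcal D_1'\mathcal V\xi_1^3=\mathcal V\mathcal D_1\xi_1^3$ now reads
$$a\bigl((\sigma+1)\xi_1^2+\theta q\bigr)=c\bigl((\mu+1)\xi_1^2+\theta q\bigr).$$
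The coefficient of $q$ gives $a=c$. The coefficient of $\xi_1^2$ then gives $\sigma=\mu$, that is, $k'=k$. ∎

## References

Statement numbers in [RV1–RV3] and [KS] refer to the arXiv versions.

[A] G. W. Anderson, A short proof of Selberg's generalized beta formula, *Forum Math.* 3 (1991), 415–417.

[DX] C. F. Dunkl, Y. Xu, *Orthogonal Polynomials of Several Variables*, 2nd ed., Cambridge University Press, 2014.

[FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

[FR] P. J. Forrester, E. M. Rains, Interpretations of some parameter dependent generalizations of classical matrix ensembles, *Probab. Theory Related Fields* 131 (2005), 1–61.

[K] K. W. J. Kadell, The Selberg–Jack symmetric functions, *Adv. Math.* 130 (1997), 33–102.

[KS] Y. Kawamoto, G. Shibukawa, The intertwining property for β-Laguerre processes and integral operators for Jack polynomials, arXiv:2505.23139.

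[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[OO] A. Okounkov, G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, *Math. Res. Lett.* 4 (1997), 69–78.

[R1] E. M. Rains, $BC_n$-symmetric polynomials, *Transform. Groups* 10 (2005), 63–132.

[R2] E. M. Rains, Multivariate quadratic transformations and the interpolation kernel, *SIGMA* 14 (2018), 019.

[RV1] M. Rösler, M. Voit, Beta distributions and Sonine integrals for Bessel functions on symmetric cones, arXiv:1801.07304.

[RV2] M. Rösler, M. Voit, Sonine formulas and intertwining operators in Dunkl theory, arXiv:1902.02821.

[RV3] M. Rösler, M. Voit, Positive intertwiners for Bessel functions of type B, *Proc. Amer. Math. Soc.* 149 (2021), 1151–1163; arXiv:1912.12711.

[So] A. D. Sokal, When is a Riesz distribution a complex measure?, *Bull. Soc. Math. France* 139 (2011), 519–534.

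[St] R. P. Stanley, Some combinatorial properties of Jack symmetric functions, *Adv. Math.* 77 (1989), 76–115.
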